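# Shastry–Sutherland conservation laws in the elliptic $1/r^2$ system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum integrals of Shastry and Sutherland (SS) are the sums of all elements of the powers of a Lax matrix. Römer, Shastry and Sutherland related them to the determinant integrals of Calogero, Marchioro and Ragnisco up to fourth order for the hyperbolic potential, and left the elliptic potential open. We construct SS integrals for the elliptic system, both classical and quantum, by letting the Lax matrix act on auxiliary variables. We then relate them to the determinant integrals by one closed formula, valid for all orders and all particle numbers. The formula also expresses each linked-cluster integral as a single matrix element of a power of a Lax matrix, and it evaluates the Dunkl-operator integrals of Etingof, Felder, Ma and Veselov. The construction of commuting total sums extends to every Weyl group.

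## I. Introduction

The conservation laws of $N$ particles with an inverse-square pair potential, or one of its periodic relatives, are usually obtained from a Lax matrix $L$. Classically one takes Moser's traces $\mathrm{Tr}\,L^n$ [1]. In quantum mechanics Calogero, Marchioro and Ragnisco (CMR) use instead the coefficients $I_n$ of the characteristic polynomial [2,3], which commute also for the elliptic potential [4]. SS, and likewise Ujino, Hikami and Wadati, found a simpler family [5], the total sums $J_n=\sum_{jl}(L^n)_{jl}$. These are conserved because the rows and columns of the second Lax matrix $M$ add up to zero.

Römer, Shastry and Sutherland (RSS) [6] compared the two families. They resummed the $I_n$ into connected integrals $T_n$, showed that these are not quantum traces, and expressed $J_n$ through them for $n\le4$. For the elliptic potential the sum rule for $M$ fails, and RSS found no substitute for the $J_n$.

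The non-elliptic cases are now well understood. Formulas to all orders follow from the work of Bernard, Gaudin, Haldane and Pasquier and of Nazarov and Sklyanin [7], and total sums are available for all root systems [8]. The elliptic system has quantum Lax pairs, but they do not obey the sum rule [9,10]. Its integrals can also be obtained from elliptic Dunkl operators [11], by a limiting procedure of Etingof, Felder, Ma and Veselov (EFMV) [12,13]. To our knowledge neither an elliptic total-sum formula nor an explicit relation between the EFMV integrals and the $I_n$ has been given. The recent study [14], for example, does not carry out this comparison.

Here we supply both. The result is Eq. (10), whose simplest case is
$$
\sum_{n\ge0}\frac{J_n}{k^{n+1}}=\frac{\sigma(\nu\partial_k)\,Q(k)}{\nu\,\sigma'(\nu\partial_k)\,Q(k)} .\tag{1}
$$
Here $\sigma$ is the Weierstrass function, $\nu$ is the coupling, and the coefficients of the polynomial $Q$ are explicit linear combinations of the $I_n$.

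We borrow three ideas. The off-diagonal elements of our Lax matrix are operators of the Shibukawa–Ueno type [15]. Cancelling the poles of the elliptic Dunkl operators with classical Dunkl operators is due to EFMV. Our diagram expansion extends a Pieri formula of Kirillov and Maeno [16], and follows their induction, to Dunkl operators that include the derivatives.

Section II recalls the classical determinant and shows that the Ansatz proposed by RSS cannot succeed. Section III defines the new integrals and derives the relation. In section IV we take the hyperbolic limit, and section V summarizes.

## II. The classical case

Let $\sigma(x)$ be the Weierstrass sigma function, multiplied by a factor $e^{\kappa x^2}$ that will be useful in section IV. We put
$$
\zeta=\sigma'/\sigma,\qquad \wp=-\zeta',\qquad \phi(z,x)=\frac{\sigma(z+x)}{\sigma(z)\sigma(x)} .
$$
The identities we need are collected in the appendix. With $x_{jl}=x_j-x_l$, and a prime for sums over distinct indices, the Hamiltonian is
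$$
H=\sum_jp_j^2-\gamma^2{\sum_{jl}}'\wp(x_{jl}),\qquad \gamma^2=-\lambda(\lambda-1).\tag{2}
$$

### A. Moser's invariants

Define
$$
\rho_z(x)=e^{-\zeta(z)x}\phi(z,x)=\frac1x+O(x),\qquad C_z(x)=\sigma(x)\rho_z(x).
$$
For a half-period $\omega$, the function $C=C_\omega$ is even and $\rho_\omega^2=\wp-\wp(\omega)$. Up to scale, $\rho_\omega$ is $1/\mathrm{sn}$, $\mathrm{cn}/\mathrm{sn}$ or $\mathrm{dn}/\mathrm{sn}$. The equations of motion give $\dot L=[L,M]$ with [2,3]
$$
\begin{aligned}
L_{jl}&=p_j\delta_{jl}+\gamma(1-\delta_{jl})\rho_\omega(x_{jl}),\\
M_{jl}&=2\gamma\Big[\delta_{jl}\sum_{m\ne j}\wp(x_{jm})+(1-\delta_{jl})\rho_\omega'(x_{jl})\Big].
\end{aligned}\tag{3}
$$

A *pairing* is a possibly empty collection of disjoint pairs of indices. For commuting variables $t_j,x_j$, let
$$
\mathcal P_\gamma(t;x)=\sum_{\text{pairings}}\ \prod_{\text{pairs }\{j,l\}}\gamma^2\wp(x_{jl})\prod_{\text{unpaired }m}t_m .
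$$
A formula of D'Hoker and Phong [17], rederived in the appendix, states that
$$
\det\big[t_j\delta_{jl}+\gamma(1-\delta_{jl})\rho_z(x_{jl})\big]=C_z\Big(\gamma\sum_j\frac{\partial}{\partial t_j}\Big)\mathcal P_\gamma(t;x).\tag{4}
$$
Setting
$$
Q(k)=\mathcal P_\gamma(k-p_1,\dots,k-p_N;x),\tag{5}
$$
we therefore have
$$
\Delta(k)\equiv\det(k-L)\equiv\sum_{n=0}^N(-1)^nI_nk^{N-n}=C(\gamma\partial_k)\,Q(k).\tag{6}
$$
A power series in $\partial_k$ terminates on a polynomial, and $C(0)=1$. Hence $Q=C(\gamma\partial_k)^{-1}\Delta$. Moser's traces are generated by
$$
\sum_{n\ge0}T_nk^{-n-1}=\Delta'(k)/\Delta(k).\tag{7}
$$

### B. Shastry's invariants

RSS proposed integrals $\mathrm{Tr}(L^ng)$, with a matrix $g(x)$ obeying $\dot g=[g,M]$. For $N\ge3$ and $\gamma\neq0$ this gives nothing new.

Indeed, $\dot g=2\sum_jp_j\partial_jg$, whereas $[g,M]$ contains no momenta. So $g$ is constant and commutes with $M(x)$ for all $x$. It then commutes with
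$$
\partial_j\partial_lM=-2\gamma\big[\wp''(x_{jl})(e_{jj}+e_{ll})+\rho_\omega'''(x_{jl})(e_{jl}+e_{lj})\big],\qquad j\ne l,
$$
where the $e_{jl}$ are matrix units. Since $\rho_\omega$ changes sign under a period of $\wp$, the matrix $g$ commutes with every $e_{jl}+e_{lj}$. These generate all matrices, so $g$ is a multiple of the identity.

We shall therefore modify $L$ itself. The classical integrals will follow from the quantum ones in section III F.

## III. The quantum case

We write
$$
p_j=h\,\partial/\partial x_j,\qquad \gamma^2=\nu(\nu+h),
$$
with arbitrary nonzero $h$ and $\nu$. The physical values are $h=-i$ and $\nu=i\lambda$.

### A. Calogero's invariants

In each term of $Q$ or $\Delta$, a momentum $p_j$ multiplies only functions that do not depend on $x_j$. Equations (5) and (6) thus hold for operators, and define the CMR integrals $I_n$. We define the quantum $T_n$ by Eq. (7), so that $T_1=I_1$, $T_2=I_1^2-2I_2$, and so on. These are the connected integrals of RSS. The commutativity of the $I_n$ will come out of our argument.

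### B. Shastry's invariants

Attach an auxiliary variable $\mu_j$ to each particle. Let $\mathcal V$ be the space of formal power series in $\mu_1,\dots,\mu_N$ with coefficients meromorphic in $x$. Let $s_{jl}$ exchange $\mu_j$ and $\mu_l$, and let $\mathrm{ev}$ denote evaluation at $\mu=0$.

For any Laurent series $\rho(\mu)=1/\mu+O(\mu)$ we define
$$
L^\rho_{jl}=p_j\delta_{jl}+\nu(1-\delta_{jl})\chi_{jl},\qquad
\chi_{jl}=\phi(\mu_{jl},x_{jl})\,s_{jl}-\rho(\mu_{jl}).\tag{8}
$$
The singular part of $\chi_{jl}$ is the divided difference $\mu_{jl}^{-1}(s_{jl}-1)$, so $\chi_{jl}$ maps $\mathcal V$ into itself. For any power series $b(\mu)$ we obtain differential operators in $x$ by
$$
J_n^{\rho,b}\psi=\mathrm{ev}\sum_{jl}\big[(L^\rho)^n\big]_{jl}\,b(\mu_l)\,\psi(x).\tag{9}
$$
The elliptic SS integrals are $J_n=J_n^{\zeta,1}$. We show in section IV that they reduce exactly to the original ones.

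The case $n=2$, $\kappa=0$ shows what the auxiliary variables do. Write $\zeta_{jl}=\zeta(x_{jl})$, $\wp_{jl}=\wp(x_{jl})$ and $d_{jl}=(\zeta_{jl}^2-\wp_{jl})/2$. Then $\chi_{jl}1=\zeta_{jl}+\mu_{jl}d_{jl}+\dots$, so that
$$
\mathrm{ev}\,\chi_{ij}\chi_{jl}1=\zeta_{ij}\zeta_{jl}+(1+\delta_{il})d_{jl}.
$$
For $i=l$ this equals $-\wp_{jl}$. The six orderings of three distinct indices add up to
$$
(\zeta_{12}+\zeta_{23}+\zeta_{31})^2-\wp_{12}-\wp_{23}-\wp_{31}=0 .
$$
The divided difference thus supplies the terms needed for the addition theorem, which replaces the coth rule. The terms linear in $\nu$ give $-h\nu\sum'\wp_{jl}$, and so $J_2=H$.

Our main result is the following.

*For every $N$, the operators $J_n^{\rho,b}$, for all $n$, $\rho$ and $b$, commute with one another, with the $I_m$ and with $H$. With $u=\nu\,\partial/\partial k$ they are given, as a series in $1/k$, by*
$$
\boxed{\ \sum_{n\ge0}\frac{J_n^{\rho,b}}{k^{n+1}}=\frac{b(u)\,\sigma(u)\,Q(k)}{\nu\,\rho(u)\,\sigma(u)\,Q(k)}\ }\tag{10}
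$$

Note that $\rho\sigma$ is a power series with constant term $1$. Equation (1) is the case $\rho=\zeta$, $b=1$.

The proof has three steps. Section III C expresses the total sums through an auxiliary polynomial $f(k)$ with commuting coefficients. Section III D evaluates a determinant of Dunkl operators. Section III E uses this to identify $f$.

### C. Summing the powers of the Lax matrix

For a permutation $w$, let $K_w$ act on the coordinates by $K_wx_jK_w^{-1}=x_{w(j)}$. Let $\Pi_w=K_ws_w$ permute $x$ and $\mu$ together. We call $\Psi\in\mathcal V$ *symmetric* if $\Pi_w\Psi=\Psi$, and a vector $F\in\mathcal V^N$ *covariant* if $\Pi_wF_j=F_{w(j)}$.

Both $L^\rho$ and $\Lambda=\mathrm{diag}(\mu_j)$ preserve covariant vectors. With $\eta=(1,\dots,1)^T$, the vector $\eta\Psi$ is covariant for symmetric $\Psi$, and $\eta^TF$ is symmetric for covariant $F$. A differential operator is determined by its action on symmetric functions, because these provide local coordinates at generic points. We may therefore take $\psi$ symmetric in Eq. (9) and work with covariant vectors only. Denominators $\mu_{jl}$ are allowed in intermediate steps.

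The elliptic Dunkl operators
$$
y_j=p_j+\nu\sum_{l\ne j}\phi(\mu_{jl},x_{jl})K_{jl}
$$
commute with one another [11] and with the $\mu_l$. They obey $\Pi_wy_j\Pi_w^{-1}=y_{w(j)}$. A covariant vector has $s_{jl}F_l=K_{jl}F_j$, so on such vectors $L^\rho$ acts as
$$
\mathcal L^\rho_{jl}=y_j\delta_{jl}-\nu(1-\delta_{jl})\rho(\mu_{jl}).\tag{11}
$$
All elements of this matrix commute.

Let $L^0$ be the matrix (8) for $\rho=1/\mu$. Then $(L^0F)_j=Y_jF_j$, where
$$
Y_j=y_j-\nu\sum_{l\ne j}\frac{1}{\mu_{jl}}\Pi_{jl}
=p_j+\nu\sum_{l\ne j}\Big[\phi(\mu_{jl},x_{jl})s_{jl}-\frac1{\mu_{jl}}\Big]\Pi_{jl}.
$$
By the second form, $Y_j$ preserves $\mathcal V$. By the first, the $Y_j$ are classical rational Dunkl operators with positions $\mu_j$ and momenta $y_j$. We use two known facts about such operators: they commute, and any symmetric polynomial $q(Y)$ is a function of $\mu$ and $y$ alone, free of the $\Pi_w$ ([18] and [12, Lemma 2.2]).

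In particular $q(Y)$ commutes with each $\mu_j$. Writing $\Psi=\mathrm{ev}\Psi+\sum_j\mu_j\Psi_j$, we find for symmetric $\Psi$ that
$$
\mathrm{ev}\,q(Y)\Psi=\bar q\ \mathrm{ev}\Psi ,\tag{12}
$$
where $\bar q$ is a differential operator. By Eq. (12), the map $q\mapsto\bar q$ is multiplicative, so all the $\bar q$ commute. They are the EFMV integrals. We set
$$
f(k)=\overline{\textstyle\prod_j(k-Y_j)}=k^N+\dots .
$$

Now let $\mathrm{Ts}\,F=\mathrm{ev}\,\eta^TF$ and $R(k)=(k-L^0)^{-1}$, expanded in $1/k$. Consider the map
$$
A(k)F=f(k)\,\mathrm{Ts}\,R(k)F=\mathrm{ev}\sum_j\prod_{l\ne j}(k-Y_l)F_j .
$$
The second form follows from Eq. (12). It shows that $A$ is a polynomial of degree less than $N$ in $k$, and that
$$
A\,(k-L^0)=f\,\mathrm{Ts},\qquad A\,\eta\Psi=f'\,\mathrm{ev}\Psi .\tag{13}
$$

From Eq. (8) we have $[L^0,\Lambda]=\nu(\eta\eta^T-1)$. Also $\mathrm{Ts}\,\Lambda=0$. Therefore
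$$
A\Lambda=f\,\mathrm{Ts}\,R\,[L^0,\Lambda]\,R=\nu f'\,\mathrm{Ts}\,R-\nu f\,\mathrm{Ts}\,R^2=\nu\,\partial_kA .\tag{14}
$$
Thus $\Lambda$ acts on $A$ as $u$ does. In particular $A\Lambda^N=0$, and $A\,b(\Lambda)=b(u)A$ for every power series $b$.

For a general $\rho=1/\mu+\beta(\mu)$ we have $L^\rho=L^0-\nu\hat\beta$, with $\hat\beta_{jl}=\beta(\mu_j-\mu_l)$. Taylor expansion in $\mu_j$ gives
$$
\hat\beta F=\sum_{a<N}\Lambda^a\eta\sum_l\frac{\beta^{(a)}(-\mu_l)}{a!}F_l+\Lambda^N\tilde F,
$$
with $\tilde F$ covariant. Equations (13) and (14) then give $A\hat\beta=[\beta(u)f']\,\mathrm{Ts}$. Hence
$$
A\,(k-L^\rho)=[f+\nu\beta(u)f']\,\mathrm{Ts}=[u\rho(u)f]\,\mathrm{Ts}.
$$
We apply this identity to $(k-L^\rho)^{-1}b(\Lambda)\eta\psi$ and obtain
$$
\sum_{n\ge0}\frac{J_n^{\rho,b}}{k^{n+1}}=\frac{b(u)f'(k)}{u\rho(u)f(k)} .\tag{15}
$$
All the total sums are therefore polynomials in the coefficients of $f$, and they commute.

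### D. Constructing the diagrams

We next show that for symmetric $\Psi\in\mathcal V$,
$$
\mathcal P_\nu(k-y;\mu)\Psi\in\mathcal V,\qquad
\mathrm{ev}\,\mathcal P_\nu(k-y;\mu)\Psi=Q(k)\,\mathrm{ev}\Psi .\tag{16}
$$
The shift $p_j\to p_j-k$ preserves all commutators, and $\mathcal P(-t)=(-1)^N\mathcal P(t)$. It is thus enough to compare $\mathcal P_\nu(y;\mu)$ with $\mathcal P_\gamma(p;x)$.

For $S\subset\{1,\dots,N\}$, let $D_S$ be the pairing sum $\mathcal P_\nu(y;\mu)$ formed with the indices in $S$ only. The $y_j$ remain the full $N$-particle operators. Then $D_\emptyset=1$, and for $i\notin S$,
$$
D_{S\cup i}=y_iD_S+\nu^2\sum_{j\in S}\wp(\mu_{ij})D_{S\setminus j}.\tag{17}
$$
We solve this recursion with the $\mu_j$ treated as generic numbers.

To a permutation $w$, a cycle $c$ of $w$ and a point $l\in c$ we associate
$$
E_a(z)=\nu\phi(\mu_a-z,\,x_a-x_{w(a)}),\qquad G_c(z)=\prod_{a\in c}E_a(z),\qquad W_{c,l}=\prod_{a\in c\setminus l}E_a(\mu_l).
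$$
For a fixed point, $W_{c,l}=1$ and $G_c$ is not used. For a longer cycle the differences $x_a-x_{w(a)}$ add up to zero, so $G_c$ is elliptic in $z$. Its partial fraction expansion
$$
G_c(z)=\langle G_c\rangle+\nu\sum_{l\in c}W_{c,l}\,\zeta(\mu_l-z)\tag{18}
$$
defines the constant $\langle G_c\rangle$.

A *diagram on $S$* is a permutation $w$ of all $N$ indices, each of whose cycles has at most one point outside $S$, together with a pairing of the fixed points of $w$ in $S$. Its weight is the product of the following factors:

- $W_{c,l}$ for a cycle $c$ with a point $l\notin S$, called its root;
- $-(h/\nu)\langle G_c\rangle$ for a cycle $c\subset S$ of length at least two;
- $\nu^2\wp(x_{ab})$ for a pair $\{a,b\}$;
- $p_a$ for an unpaired fixed point $a\in S$.

These factors involve disjoint sets of particles, so they commute. We claim that
$$
D_S=\sum_{\text{diagrams on }S}(\text{weight})\,K_w .\tag{19}
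$$

We prove this by induction, comparing the coefficients of $K_w$ in Eq. (17). Label the cycle of $w$ through $i$ as $c_0=(0,1,\dots,m)$, with $i=0$, and put $W=W_{c_0,0}$. The right-hand side of Eq. (17) has four kinds of terms.

**Momentum terms** come from $p_i$ times a diagram on $S$ with permutation $w$.

**Splitting and merging terms** come from $\nu\phi(\mu_{ij},x_{ij})K_{ij}$ times a diagram on $S$ with permutation $(ij)w$. Moving $K_{ij}$ to the right turns each factor $E_a$ of that diagram with $a\neq j$ into the factor $E_a$ of $w$. The factor with $a=j$ becomes $\nu\phi(\mu_j-z,x_i-x_{w(j)})$. No factor with $a=i$ occurs, since $i$ is a root.

If $j\notin c_0$, the cycle of $j$ merges with $c_0$. If $j=r\in c_0$, then $c_0$ splits into $(0,\dots,r-1)$ and $(r,\dots,m)$. The first piece, with the prefactor, contributes
$$
B_r=\nu\phi(\mu_{0r},x_{0r})\prod_{a=1}^{r-1}E_a(\mu_0),\qquad\text{so that } B_m=-W .
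$$
For $r<m$, the function $G$ of the second piece becomes
$$
U_r(z)=\nu\phi(\mu_r-z,\,x_0-x_{r+1})\prod_{a=r+1}^mE_a(z).
$$

**Removal terms** come from the sum over $j$ in Eq. (17).

To add the splitting terms for $m\ge1$, introduce
$$
V_r(z)=\nu\phi(\mu_0-z,\,x_0-x_{r+1})\prod_{a=1}^rE_a(\mu_0)\prod_{a=r+1}^mE_a(z),\qquad 0\le r<m .
$$
Then $V_0=G_{c_0}$, and Fay's identity (A2) gives $V_{r-1}=V_r+B_rU_r$. Evaluating $V_{m-1}$ with Eq. (A3), we get
$$
G_{c_0}(z)=\sum_{r=1}^{m-1}B_rU_r(z)+\nu B_m\big[\zeta(\mu_m-z)-\zeta(\mu_0-z)\big]+\nu\frac{\partial B_m}{\partial x_0}.\tag{20}
$$

There are now three cases. In each we omit the factors common to the terms being compared.

(i) *Some cycle of $w$ has two or more points outside $S\cup i$.* No diagram contributes to either side.

In the remaining cases every cycle has at most one such point.

(ii) *The cycle $c_0$ has a point $l\notin S\cup i$.* Only the splitting terms with $r\le l$ contribute. By the residue of Eq. (20) at $z=\mu_l$, they add up to $W_{c_0,l}$, as required.

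(iii) *The cycle $c_0$ lies in $S\cup i$.* Merging and removal terms occur when $j$ belongs to another cycle $c\subset S$. If $c$ has length at least two, Eq. (A3) with $\phi(a,x)=\phi(x,a)$ gives
$$
\nu^2\phi(\mu_{ij},x_{ij})\,\phi(\mu_{ji},x_i-x_{w(j)})=\nu E_j(\mu_i)\big[\zeta(x_i-x_j)-\zeta(x_i-x_{w(j)})\big]-\nu E_j'(\mu_i).
$$
We multiply by $W\prod_{a\in c\setminus j}E_a(\mu_i)$ and sum over $j\in c$. The $\zeta$ terms telescope. By Eq. (18), the merging terms add up to
$$
-\nu WG_c'(\mu_i)=-\nu^2W\sum_{j\in c}\wp(\mu_{ij})W_{c,j},
$$
which cancels the removal terms for $c$.

If $c$ is a fixed point $j$, the merging term is $\nu^2W[\wp(x_{ij})-\wp(\mu_{ij})]$ by Eq. (A1). Adding the removal term leaves
$$
\nu^2W\wp(x_{ij}).\tag{21}
$$

Suppose $m=0$, so that $W=1$. Then (21) gives the diagrams in which $i$ is paired with $j$, and the momentum term gives those in which $i$ is unpaired.

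Suppose $m\ge1$. In the splitting term $r=m$, the point $m$ is a fixed point in $S$. If it is paired with $j$, the term is $\nu^2B_m\wp(x_{ij})$ and cancels (21). If it is unpaired, the term is $B_mp_0=-Wp_0$. Together with the momentum term and the other splitting terms we are left with
$$
p_0W-Wp_0-\frac h\nu\sum_{r<m}B_r\langle U_r\rangle
=-\frac h\nu\Big[\nu\frac{\partial B_m}{\partial x_0}+\sum_{r<m}B_r\langle U_r\rangle\Big]
=-\frac h\nu\langle G_{c_0}\rangle ,
$$
by Eq. (20). This is the required weight, and Eq. (19) is proved.

When $S$ contains all the particles there are no roots, and $\mu$ enters only through the $\langle G_c\rangle$. From Eq. (18),
$$
\langle G\rangle=G(z)-\oint\frac{dt}{2\pi i}\,G(t)\,\zeta(z-t),\tag{22}
$$
where the contour is a small fixed circle around the origin that encloses the $\mu_a$ but not $z$. Every weight is therefore analytic at $\mu=0$.

Since $\mathrm{ev}\Psi$ is symmetric, we may put $K_w=1$ after evaluation. We can then add all the cycles on a given set of $n\ge2$ points. By Eq. (A6),
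$$
\sum_cG_c(z)\Big|_{\mu=0}=(-1)^{n-1}\nu^n\big[\zeta^{(n-1)}(-z)+\delta_{n2}\,\wp(x_{ab})\big].
$$
The functional (22) annihilates every derivative of $\zeta$ and leaves constants unchanged. So the cycles with $n\ge3$ drop out, while a two-cycle has weight $h\nu\wp(x_{ab})$. Added to the pair weight, this gives $\nu(\nu+h)\wp=\gamma^2\wp$. This proves Eq. (16).

### E. Relation between invariants

To determine $f$, we choose $\rho=\rho_z$ and $b=1$, and write $j_n=J_n^{\rho_z,1}$. Since the elements of the matrix (11) commute, Eq. (4) gives
$$
\det(k-\mathcal L^{\rho_z})=C_z(u)\,\mathcal P_\nu(k-y;\mu).
$$
By Cramer's rule, this determinant applied to $\eta^T(k-\mathcal L^{\rho_z})^{-1}\eta\psi$ is a polynomial in $k$. Evaluating at $\mu=0$ with Eq. (16), we see that
$$
[C_z(u)Q(k)]\sum_nj_nk^{-n-1}
$$
is a polynomial. By Eq. (15), the same is true with $u\rho_z(u)f$ in place of $C_z(u)Q$.

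Both prefactors are monic of degree $N$. Their difference $\sum_{a<N}q_ak^a$ therefore satisfies
$$
\sum_{a<N}q_a\,j_{a+n}=0,\qquad n\ge0 .
$$
Suppose that the differential operators $q_a$ are not all zero. Let $d$ be the largest value of $a+\mathrm{ord}\,q_a$, and let $\hat q_a$ be the symbol of $q_a$ in order $d-a$. The off-diagonal elements of $L^\rho$ contain no momenta, so $j_n$ has leading symbol $\sum_lp_l^n$. Hence
$$
\sum_{a<N}\hat q_a\sum_lp_l^{a+n}=0,\qquad 0\le n<N .
$$
This system has determinant $\prod_{j<l}(p_j-p_l)^2\neq0$. All $\hat q_a$ must then vanish, which is a contradiction.

Thus $u\rho_z(u)f=\sigma(u)\rho_z(u)Q$. The series $u\rho_z(u)$ is invertible, so
$$
f(k)=\frac{\sigma(u)}{u}\,Q(k)=\frac{\sigma(\nu\partial_k)}{\nu\partial_k\,C(\gamma\partial_k)}\,\Delta(k).\tag{23}
$$
This expresses the EFMV integrals linearly through those of CMR. The relation is invertible, so the coefficients of $Q$ and $\Delta$ lie in the commutative algebra generated by those of $f$. The same holds for $H$, which is the second Newton sum of $Q$. Inserting Eq. (23) into Eq. (15) completes the proof of Eq. (10).

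By Eq. (10), for $1\le n\le N$, the operator $J_n$ equals $(-1)^{n-1}nI_n$ plus a polynomial in the lower $I_m$. So $J_1,\dots,J_N$ form a complete set of integrals.

For example, take $\kappa=0$, so that $\sigma(u)=u-g_2u^5/240+\dots$ with $g_2$ the Weierstrass invariant. Let $Q'/Q=\sum_nt_nk^{-n-1}$. With $\nu=i\lambda$, Eq. (1) gives
$$
\begin{aligned}
J_1&=\sum_jp_j,\qquad J_2=H,\qquad J_3=\sum_jp_j^3+3\lambda(\lambda-1){\sum_{jl}}'\wp(x_{jl})p_j,\\
J_4&=t_4+\frac{g_2\lambda^4}{60}(N+1)N(N-1)(N-2)(N-3).
\end{aligned}
$$

### F. Connected integrals and the classical limit

RSS obtained $T_n$ from $(n-1)!$ differently ordered diagrams. We can replace these by a single matrix power. Choose
$$
\rho_*(\mu)=\frac{C(\gamma\mu/\nu)}{\sigma(\mu)},\qquad b(\mu)=\mu\rho_*(\mu).
$$
By Eq. (6), the right-hand side of Eq. (10) becomes $\Delta'/\Delta$. Hence, for all $n$ and $N$,
$$
T_n\psi=\mathrm{ev}\sum_{jl}\big[(L^{\rho_*})^n\big]_{jl}\;\mu_l\rho_*(\mu_l)\,\psi .\tag{24}
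$$
This is the quantum counterpart of Moser's formula $T_n=\mathrm{Tr}\,L^n$.

With the momenta ordered to the right, the coefficients in Eqs. (10) and (24) are polynomials in $h$. At $h=0$ we obtain the same formulas for commuting momenta, with $\gamma=\nu$. The terms of first order in $h$ in the commutators show that the classical $J_n^{\rho,b}$ are conserved and in involution.

### G. Other root systems

The construction of the integrals does not depend on the diagram expansion. Consider a reduced crystallographic root system with Weyl-invariant couplings $\nu_\alpha$. Let $x$ and $\mu$ lie in its reflection representation, and let $\xi$ run over a Weyl orbit. In place of Eq. (8), with $\rho=\zeta$, take
$$
(LF)_\xi=(\xi\cdot p)F_\xi+\sum_{\alpha>0}\nu_\alpha(\alpha\cdot\xi)\big[\phi(\alpha^\vee\!\cdot\mu,\alpha\cdot x)s_\alpha-\zeta(\alpha^\vee\!\cdot\mu)\big]F_{s_\alpha\xi},
$$
and set $J_n\psi=\mathrm{ev}\,\eta^TL^n\eta\psi$.

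The results of [11,12] used in section III C hold for every Weyl group. They give commuting operators $Y_\xi$ and, for invariant polynomials $q$, commuting differential operators $\bar q$. Up to a constant, these include
$$
H=p\cdot p-\sum_{\alpha>0}(\alpha\cdot\alpha)\,\nu_\alpha(\nu_\alpha+h)\,\wp(\alpha\cdot x).
$$

On covariant vectors $(LF)_\xi=Z_\xi F_\xi$, where $Z_\xi-Y_\xi$ is a combination of the reflections $\Pi_\alpha$ with power series in $\mu$ as coefficients. The commutator of $Y_\xi$ with a power series in $\mu$ is again such a combination. We can therefore order $\sum_\xi Z_\xi^n$ as a finite sum of terms $a(\mu)\,q(Y)\,\Pi_w$.

For invariant $\psi$ this gives $J_n\psi=\mathrm{ev}\,q_n(Y)\psi$, with a polynomial $q_n$ independent of $\psi$. Since $J_n\psi$ is invariant, we may replace $q_n$ by its average over the Weyl group. Then $J_n=\bar q_n$, and the total sums commute with each other and with $H$. This extends the total-sum integrals of [8] to the elliptic potential.

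## IV. The hyperbolic limit

Let $\omega=i\pi/(2\Phi)$ and $\kappa=\Phi^2/6$, and send the other period to infinity. Then
$$
\sigma(x)\to\Phi^{-1}\sinh\Phi x,\qquad C(x)\to\cosh\Phi x,\qquad \phi(\mu,x)\to\Phi\coth\Phi\mu+\Phi\coth\Phi x .
$$
The convergence is locally uniform away from the poles, and each $J_n$ involves finitely many derivatives. Equation (10) therefore survives the limit.

For $\rho=\zeta$, the operator $\chi_{jl}$ now multiplies any $\mu$-independent function by $\Phi\coth\Phi x_{jl}$. The auxiliary variables are never excited, and our $J_n$ are exactly those of SS. Equations (1) and (6) become
$$
\sum_n\frac{J_n}{k^{n+1}}=\frac1{\nu\Phi}\,\frac{Q(k+\nu\Phi)-Q(k-\nu\Phi)}{Q(k+\nu\Phi)+Q(k-\nu\Phi)},\qquad
\Delta(k)=\frac{Q(k+\gamma\Phi)+Q(k-\gamma\Phi)}2 .
$$
This limit is not new. It agrees with the asymptotic generating functions of RSS and is a formula of the type found in [7].

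Expanding in $1/k$, with $N_r=N(N-1)\cdots(N-r+1)$, we obtain
$$
\begin{aligned}
J_2&=T_2+\tfrac13\Phi^2\lambda\,[3+\lambda(N-2)]\,N_2,\\
J_3&=T_3+\Phi^2\lambda\,[3+\lambda(N-2)]\,(N-1)\,T_1,\\
J_4&=T_4+\Phi^2\lambda\,[2+\lambda(N-2)]\,T_1^2+\Phi^2\lambda\,[4N-6+\lambda(N-2)^2]\,T_2\\
&\quad+\tfrac1{15}\Phi^4\lambda^2\big[2\lambda^2N_5+5\lambda(5N-12)N_3-5(N^2-11N+15)N_2\big].
\end{aligned}
$$
The expressions for $J_2$ and $J_3$, and the $T_1^2$ term of $J_4$, are those of RSS. The last two terms of $J_4$ differ from the ones printed in their preprint.

The case $N=2$ at zero total momentum gives a direct check. There $\eta$ is mapped to a multiple of itself by the square of the SS Lax matrix, so $J_4=J_2^2/2$. Also $T_4=T_2^2/2$ and $J_2=T_2+2\lambda\Phi^2$. Hence $J_4=T_4+2\lambda\Phi^2T_2+2\lambda^2\Phi^4$, in agreement with our formula.

## V. Conclusions

The SS construction extends to the elliptic potential once the function $\coth$ in the Lax matrix is replaced by the operator $\chi_{jl}$ of Eq. (8). The total sums then form a complete commuting set, and Eq. (10) relates them to the CMR integrals at every order. The SS integrals, the connected integrals of RSS and the EFMV integrals correspond to three choices of the series $\rho$ and $b$ in this one formula.

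For general root systems we have proved commutativity, but we have no closed formula corresponding to Eq. (10). We have also not addressed the question raised by RSS of an up-boost beyond the rational potential.

## Appendix: Elliptic identities

The following standard identities hold for every $\kappa$:
$$
\phi(a,x)=\phi(x,a)=-\phi(-a,-x),\qquad \phi(a,x)\phi(a,-x)=\wp(a)-\wp(x),\tag{A1}
$$
$$
\phi(a,x)\phi(b,y)=\phi(a,x+y)\phi(b-a,y)+\phi(b,x+y)\phi(a-b,x).\tag{A2}
$$
Since $\phi(a,\epsilon)=1/\epsilon+\zeta(a)+O(\epsilon)$, the limit $y\to-x$ of Eq. (A2) is
$$
\phi(a,x)\phi(b,-x)=\phi(a-b,x)\,[\zeta(b)-\zeta(a)]+\partial_x\phi(a-b,x).\tag{A3}
$$

Frobenius' determinant [19] may be written as
$$
\det\big[\sigma(\epsilon_j)\phi(z,x_{jl}+\epsilon_j)\big]
=\frac{\sigma(z+\sum_j\epsilon_j)}{\sigma(z)}\prod_{j<l}\frac{\sigma(x_{jl}+\epsilon_j-\epsilon_l)\,\sigma(x_{jl})}{\sigma(x_{jl}+\epsilon_j)\,\sigma(x_{jl}-\epsilon_l)} .\tag{A4}
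$$
We multiply row $j$ by $e^{-\zeta(z)\epsilon_j}$ and set every $\epsilon_j^2$ to zero. This gives
$$
\det\big[\delta_{jl}+(1-\delta_{jl})\epsilon_j\phi(z,x_{jl})\big]=C_z\Big(\sum_j\epsilon_j\Big)\prod_{j<l}\big[1+\epsilon_j\epsilon_l\wp(x_{jl})\big].\tag{A5}
$$
Conjugation by a diagonal matrix replaces $\phi(z,\cdot)$ by $\rho_z$. Substituting $\epsilon_j=\gamma\,\partial/\partial t_j$ and acting on $t_1\cdots t_N$ then gives Eq. (4).

Finally, we take the logarithm of Eq. (A5), use $\ln\det=\mathrm{Tr}\ln$, and extract the coefficient of $\epsilon_1\cdots\epsilon_n$. For $n\ge2$, with $w$ running over the $n$-cycles on $\{1,\dots,n\}$, we find
$$
(-1)^{n-1}\sum_w\prod_{a=1}^n\phi(z,x_a-x_{w(a)})=\zeta^{(n-1)}(z)+\delta_{n2}\,\wp(x_{12}).\tag{A6}
$$
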